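\documentclass[a4paper,10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[defn]{Remark}
\newtheorem{setup}[defn]{}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Lf}{\mathbf{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Evol}{Evol}
\DeclareMathOperator{\evol}{evol}

\title{Character groups of Hopf algebras as equalisers of Lie group morphisms}
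\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bogfjellmo, Dahmen and Schmeding proved that the characters of a graded connected Hopf algebra with values in a commutative locally convex algebra form an exponential Baker--Campbell--Hausdorff--Lie group, which is regular if the target algebra is Mackey complete.
We give a short proof.
The character group is the equaliser of two morphisms between Lie groups which are affine spaces, and on these groups every map of interest is a series which terminates pointwise.
The Lie group structure, the Lie algebra, the exponential function and regularity all follow from this description.

The argument needs only a filtration. It therefore also yields regularity of the subgroups defined by non-homogeneous Hopf ideals.
\end{abstract}

\tableofcontents

\section*{Introduction and statement of results}
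\addcontentsline{toc}{section}{Introduction and statement of results}

Many groups of formal series are groups of characters of a Hopf algebra.
Familiar examples are the Butcher group of numerical analysis and the groups used in the Connes--Kreimer approach to renormalisation (see \cite{CM08}).
Bogfjellmo, Dahmen and Schmeding \cite{BDS} showed that such groups are Lie groups modelled on locally convex spaces.
The purpose of this note is to give an elementary proof of their theorem.
The facts from calculus which we use are listed in Appendix~\ref{app}.

Let $\cH$ be a Hopf algebra over $\K\in\{\R,\CC\}$ with coproduct $\Delta(a)=\sum a_1\otimes a_2$ and counit $\eps$, and let $B$ be a commutative locally convex algebra.
Equip $\Hom_\K(\cH,B)$ with the topology of pointwise convergence and the convolution $(\phi\star\psi)(a)=\sum\phi(a_1)\psi(a_2)$.
The sets of \emph{characters} and of \emph{infinitesimal characters} are
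\begin{align*}
 G(\cH,B)&:=\{\phi\in\Hom_\K(\cH,B)\mid \phi(1)=1_B,\ \phi(ab)=\phi(a)\phi(b)\text{ for all }a,b\},\\
 \g(\cH,B)&:=\{x\in\Hom_\K(\cH,B)\mid x(ab)=x(a)\eps(b)+\eps(a)x(b)\text{ for all }a,b\}.
\end{align*}
In the three theorems below, $\cH$ is graded and connected or, more generally, \emph{connected filtered} (Definition~\ref{def:filtered}).
Its dimension in each degree is arbitrary, and no completeness of $B$ is assumed unless it is mentioned.
\bigskip

\noindent\textbf{Theorem A}
\emph{Under convolution, $G(\cH,B)$ is a $\K$-analytic Lie group.
Its Lie algebra is $\g(\cH,B)$ with the bracket $[x,y]=x\star y-y\star x$.}
\bigskip

Let $k\in\N_0\cup\{\infty\}$.
A Lie group $G$ with identity $e$ is \emph{$C^k$-regular} if every $\gamma\in C^k([0,1],\Lf(G))$ is the left logarithmic derivative $\delta\eta=\eta^{-1}.\eta'$ of a $C^{k+1}$-curve $\eta=\Evol(\gamma)$ with $\eta(0)=e$, and if the evolution map $\evol\colon\gamma\mapsto\eta(1)$ is smooth.
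The weakest of these conditions, $k=\infty$, is regularity in Milnor's sense.
\bigskip

\noindent\textbf{Theorem B}
\begin{itemize}
 \item[(a)] \emph{The exponential function of $G(\cH,B)$ is the exponential series. It is a $\K$-analytic diffeomorphism $\g(\cH,B)\to G(\cH,B)$, and $G(\cH,B)$ is a Baker--Campbell--Hausdorff (BCH) Lie group.}
 \item[(b)] \emph{The group $G(\cH,B)$ is $C^1$-regular if $B$ is Mackey complete, and $C^0$-regular if $B$ is sequentially complete. The evolution maps are $\K$-analytic.}
\end{itemize}

For a Hopf ideal $\cJ\subseteq\cH$, write $\Ann(\cJ,B)$ for the space of linear maps $\cH\to B$ which vanish on $\cJ$.
\bigskip

\noindent\textbf{Theorem C}
\emph{For every Hopf ideal $\cJ$, the set $\Ann(\cJ,B)\cap G(\cH,B)$ is a closed Lie subgroup with Lie algebra $\Ann(\cJ,B)\cap\g(\cH,B)$.
It is isomorphic to $G(\cH/\cJ,B)$ as a Lie group and has all the properties listed in Theorem~B.}
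\bigskip

For graded connected $\cH$ these statements are Theorems A, B and C of \cite{BDS}, in the sharper forms given there as Theorems 2.7, 2.10 and 3.4.\footnote{Statement numbers refer to the arXiv version of \cite{BDS}.}
The exception is regularity for non-homogeneous $\cJ$, which is posed as \cite[Problem 3.6]{BDS}.
Theorem~D of \cite{BDS}, on pro-Lie groups, is a separate result about other Hopf algebras and is not treated here.
\medskip

The proof has two steps.
First we drop multiplicativity and consider the group $U(\cH,B)$ of \emph{all} linear maps with $\phi(1)=1_B$.
It is an affine space. Its inversion, exponential, logarithm and evolution maps become polynomials once they are evaluated at an element of $\cH$.
Then we observe that the two sides of the equation $\phi(ab)=\phi(a)\phi(b)$ define two morphisms of Lie groups
\[
 \alpha,\beta\colon U(\cH,B)\longrightarrow U(\cH\otimes\cH,B).
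\]
The set where $\alpha$ and $\beta$ agree is $G(\cH,B)$, and the set where $\Lf(\alpha)$ and $\Lf(\beta)$ agree is $\g(\cH,B)$.
Since morphisms commute with $\exp$ and $\Evol$, Theorems A and B follow together.

Let us compare this with the existing proofs.
In \cite{BDS}, the facts that $G(\cH,B)$ is a group and $\g(\cH,B)$ a Lie algebra are quoted from \cite{Man}.
That $\exp$ is a bijection between them is proved separately, and the bracket is identified through the adjoint action and the antipode.
Regularity rests on the Lie theory of continuous inverse algebras \cite{Gl02b}, the criterion of Gl\"ockner and Neeb \cite{GN12}, estimates for products of arbitrary length which verify that criterion \cite[Lemma 1.9]{BDS}, a subgroup theorem from \cite{Neeb}, and an induction on degrees which shows that evolutions are multiplicative.
The survey \cite{BDS17} follows \cite{BDS}, and the extension to certain non-connected Hopf algebras in \cite{BS17} again uses continuous inverse algebras and the criterion of \cite{GN12}.
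One can also make any pro-nilpotent Lie algebra a Lie group by means of the BCH series \cite[Examples 15.7.3]{GN26}, but that group must then still be identified with $G(\cH,B)$.
None of these steps is needed below. The only computation with the product of $\cH$ in the proof of Theorems A and B is the two-line display \eqref{eq:hom} together with its linearisation.

The ingredients are known, and our contribution is to combine them so that one argument gives all the assertions.
Comparing $\phi(ab)$ with $\phi(a)\phi(b)$ on $\cH\otimes\cH$ is the classical way to match primitive and group-like elements (cf.\ \cite[Chapter 3]{Reu}).
It is used for the exponential series in \cite[Lemmas B.10 and B.11]{BDS}, where the identities \eqref{eq:hom} already occur.
That Lie subgroups which are equalisers inherit regularity is due to Gl\"ockner \cite[Theorem G]{Gl12}; we prove the easy case which we need.
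The series of iterated integrals is classical (cf.\ \cite{Chen}).
It is applied to characters by Connes and Marcolli \cite[Chapter 1]{CM08}, and regularity of groups of graded formal series was obtained by Magnot in the setting of Fr\"olicher spaces (see \cite{Mag}).

\section{Unital linear maps on connected coalgebras}

Algebras are associative and unital, locally convex spaces are Hausdorff, and the product of a locally convex algebra is jointly continuous.
``Analytic'' means $\K$-analytic.
In this section $B$ is any locally convex algebra.

\begin{defn}\label{def:filtered}
A coalgebra $(\cC,\Delta,\eps)$ is \emph{connected filtered} if it is the union of subspaces $\cC_0\subseteq\cC_1\subseteq\cdots$ such that
\[
 \Delta(\cC_n)\subseteq\sum_{i+j=n}\cC_i\otimes\cC_j
 \qquad\text{and}\qquad \cC_0=\K1,
\]
where $\Delta(1)=1\otimes1$ and $\eps(1)=1$.
A Hopf algebra is connected filtered if its coalgebra is, with $1$ the unit element.
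\end{defn}

A graded connected Hopf algebra is connected filtered by the sums of its homogeneous components of degree at most $n$.
If $\cC$ is connected filtered, then so is the coalgebra $\cC\otimes\cC$, with coproduct $a\otimes b\mapsto\sum(a_1\otimes b_1)\otimes(a_2\otimes b_2)$ and filtration $\sum_{i+j=n}\cC_i\otimes\cC_j$.

\begin{setup}[The convolution algebra]
Fix a connected filtered coalgebra $\cC$ and regard $A:=\Hom_\K(\cC,B)$ as a closed subspace of the product $B^{\cC}$.
Convolution makes $A$ an algebra with unit $e:=\eps(\cdot)1_B$.
It is continuous because each $(\phi\star\psi)(c)=\sum\phi(c_1)\psi(c_2)$ is a finite sum.
With $\cC_{-1}:=0$, put
\[
 I_n:=\{\phi\in A\mid\phi(\cC_{n-1})=0\},\qquad I:=I_1,\qquad U(\cC,B):=e+I .
\]
The subspaces $I_n$ are closed and have intersection $0$.
As $i+j=m+n-1$ forces $i<m$ or $j<n$, we have
\begin{equation}\label{eq:filt}
 I_m\star I_n\subseteq I_{m+n}\qquad(m,n\in\N_0).
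\end{equation}
\end{setup}

\begin{lem}[Terminating series]\label{lem:series}
Let $E$ be a locally convex space and let $\mu_n\colon E^n\to I_n$ be continuous and $n$-linear for each $n\geq1$.
Then $f(x):=\sum_{n\geq1}\mu_n(x,\ldots,x)$ converges for all $x\in E$, and $f\colon E\to I$ is analytic.
\end{lem}

\begin{proof}
At $c\in\cC_N$ the terms with $n>N$ vanish.
So the series converges, and $x\mapsto f(x)(c)$ is a continuous polynomial.
Hence $f$ is $C^\infty_\K$ as a map to $B^{\cC}$, and thus as a map to the closed subspace $I$ (see \ref{app:calc}).
This settles the case $\K=\CC$.
For $\K=\R$, the complex multilinear extensions of the $\mu_n$ define in the same way a $C^\infty_\CC$-map $E_\CC\to I_\CC\subseteq(B_\CC)^{\cC}$, and this map extends $f$.
\end{proof}

We say that $B$ \emph{integrates $C^k$-curves} if every $C^k$-curve $[0,1]\to B$ has a weak integral in $B$.
This holds for $k=0$ if $B$ is sequentially complete, and for $k\geq1$ if $B$ is Mackey complete (see \ref{app:int}).

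\begin{prop}\label{prop:U}
Give $U:=U(\cC,B)$ the global chart $U\to I$, $\phi\mapsto\phi-e$.
\begin{itemize}
 \item[\textup{(a)}] $U$ is an analytic Lie group whose Lie algebra is $I$ with the commutator bracket.
 Its exponential function is the exponential series and is an analytic diffeomorphism.
 The BCH series converges on $I\times I$ to an analytic map.
 \item[\textup{(b)}] If $B$ integrates $C^k$-curves, then $U$ is $C^k$-regular with analytic evolution map.
\end{itemize}
\end{prop}

\begin{proof}
(a) By \eqref{eq:filt} and Lemma~\ref{lem:series}, the series of convolution powers
\[
 (e+x)^{-1}=\sum_{n\geq0}(-x)^{n},\qquad
 \exp x=\sum_{n\geq0}\frac{x^{n}}{n!},\qquad
 \log(e+x)=-\sum_{n\geq1}\frac{(-x)^{n}}{n}
\]
are analytic in $x\in I$.
Likewise the BCH series is analytic in $(x,y)\in I\times I$, since its $n$th term is a linear combination of words of length $n$ in $x$ and $y$.
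The usual identities between these formal series hold in each algebra $A/I_n$, where the image of $I$ is nilpotent, and therefore hold in $A$.
Thus $U$ is a group with analytic inversion, and $\exp\colon I\to U$ is an analytic diffeomorphism with inverse $\log$.
The product of $U$ is analytic because $\star$ is continuous and bilinear.

Left translations are restrictions of linear maps, so the left invariant vector field with value $x\in I$ at $e$ is $X_x(\phi)=\phi\star x$.
Hence
\[
 [x,y]=dX_y(e,x)-dX_x(e,y)=x\star y-y\star x .
\]
Finally, $t\mapsto\exp(tx)$ is a one-parameter group with derivative $x$ at $0$, so $\exp$ is the exponential function of $U$.

(b) For $f\in C^k([0,1],A)$ define $(Pf)(t)(c):=\int_0^tf(s)(c)\,ds$.
By \ref{app:int}, $P$ is a continuous linear operator on $C^k([0,1],A)$ with $(Pf)'=f$. It takes curves in $I_n$ to curves in $I_n$.
The pointwise product of $C^k$-curves is continuous by the Leibniz rule.
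With $E:=C^k([0,1],I)$, the recursion
\[
 \nu_0:=e,\qquad
 \nu_n(\gamma_1,\ldots,\gamma_n):=P\bigl(\nu_{n-1}(\gamma_1,\ldots,\gamma_{n-1})\star\gamma_n\bigr)
\]
therefore defines continuous $n$-linear maps $\nu_n\colon E^n\to C^k([0,1],I_n)$.
For $\gamma\in E$ put $\eta:=\sum_{n\geq0}\nu_n(\gamma,\ldots,\gamma)$.
At each $c\in\cC$ this is a finite sum of $C^{k+1}$-curves.
So $\eta$ is a $C^{k+1}$-curve in $U$ with $\eta(0)=e$, and termwise differentiation gives $\eta'=\eta\star\gamma$.
Thus $\eta=\Evol(\gamma)$, and
\[
 \evol(\gamma)=e+\sum_{n\geq1}\nu_n(\gamma,\ldots,\gamma)(1)
\]
is analytic in $\gamma$ by Lemma~\ref{lem:series}.
\end{proof}

\section{The character group as an equaliser}

We call an analytic Lie group \emph{exponential} if it has an exponential function which is an analytic diffeomorphism.
The properties just established for $U(\cC,B)$ pass to equalisers.

\begin{lem}[Equalisers]\label{lem:eq}
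Let $\alpha,\beta\colon U\to V$ be analytic homomorphisms between exponential Lie groups, and put
\[
 G:=\{u\in U\mid\alpha(u)=\beta(u)\},\qquad
 \g:=\{x\in\Lf(U)\mid\Lf(\alpha)x=\Lf(\beta)x\}.
\]
\begin{itemize}
 \item[\textup{(a)}] $G$ is a closed Lie subgroup of $U$ with Lie algebra $\g$. It is exponential, with $\exp_G=\exp_U|_\g$.
 \item[\textup{(b)}] If $U$ is $C^k$-regular with analytic evolution map, then so is $G$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Clearly $G$ is a closed subgroup and $\g$ is a closed vector subspace.
We have
\[
 \alpha(\exp_Ux)=\exp_V(\Lf(\alpha)x),\qquad\beta(\exp_Ux)=\exp_V(\Lf(\beta)x),
\]
and $\exp_V$ is injective.
So $\exp_Ux\in G$ if and only if $x\in\g$, that is, the global chart $\exp_U^{-1}$ maps $G$ onto $\g$.
Hence $G$ is a Lie subgroup (see \ref{app:calc}) and $\exp_U|_\g\colon\g\to G$ is an analytic diffeomorphism.
As $T_0\exp_U$ is the identity, the inclusion $G\to U$ identifies the Lie algebra $\Lf(G)$ with $\g$.
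For $x\in\g$ the one-parameter group $t\mapsto\exp_U(tx)$ lies in $G$, so $\exp_G=\exp_U|_\g$.

(b) Let $\gamma\in C^k([0,1],\g)$ and let $\eta$ be its evolution in $U$.
The curves $\alpha\circ\eta$ and $\beta\circ\eta$ start at the identity and have the same logarithmic derivative $\Lf(\alpha)\circ\gamma=\Lf(\beta)\circ\gamma$.
Hence they are equal (see \ref{app:lie}), and $\eta$ lies in $G$.
By \ref{app:calc}(c), $\eta$ is the evolution of $\gamma$ in $G$, and $\evol_G$ is analytic as a restriction of $\evol_U$.
\end{proof}

The next theorem contains Theorems A and B.

\begin{thm}\label{thm:main}
Let $\cH$ be a connected filtered Hopf algebra and $B$ a commutative locally convex algebra.
Then $G(\cH,B)$, with the topology of pointwise convergence, is an analytic Lie group with the following properties.
\begin{itemize}
 \item[\textup{(i)}] Its Lie algebra is $\g(\cH,B)$ with the commutator bracket.
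 \item[\textup{(ii)}] It is an exponential BCH--Lie group whose exponential function is the exponential series.
 \item[\textup{(iii)}] If $B$ integrates $C^k$-curves, it is $C^k$-regular with analytic evolution map.
 \item[\textup{(iv)}] Its model space is isomorphic to $B^\Lambda$ for a set $\Lambda$ of cardinality at most $\dim\cH$.
 In particular, the model space is weakly complete (a power of $\K$) if $B$ is, and it is a Fr\'echet space if $B$ is one and $\dim\cH$ is countable.
\end{itemize}
\end{thm}

\begin{proof}
By Proposition~\ref{prop:U}, $U:=U(\cH,B)$ and $V:=U(\cH\otimes\cH,B)$ are exponential Lie groups.
Define $\alpha,\beta\colon U\to V$ by
\[
 \alpha(\phi)(a\otimes b):=\phi(ab),\qquad\beta(\phi)(a\otimes b):=\phi(a)\phi(b).
\]
These are restrictions of a continuous linear and a continuous quadratic map, so they are analytic.
They are homomorphisms, the first because $\Delta$ is multiplicative and the second because $B$ is commutative:
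\begin{equation}\label{eq:hom}
\begin{aligned}
 \alpha(\phi\star\psi)(a\otimes b)&=\sum\phi(a_1b_1)\,\psi(a_2b_2)=\bigl(\alpha(\phi)\star\alpha(\psi)\bigr)(a\otimes b),\\
 \beta(\phi\star\psi)(a\otimes b)&=\sum\phi(a_1)\phi(b_1)\,\psi(a_2)\psi(b_2)=\bigl(\beta(\phi)\star\beta(\psi)\bigr)(a\otimes b).
\end{aligned}
\end{equation}
By definition, their equaliser is $G(\cH,B)$.
Differentiating along $t\mapsto e+tx$ at $t=0$ gives
\[
 (\Lf(\alpha)x)(a\otimes b)=x(ab),\qquad(\Lf(\beta)x)(a\otimes b)=x(a)\eps(b)+\eps(a)x(b).
\]
Every infinitesimal character vanishes at $1$ (take $a=b=1$) and so lies in $\Lf(U)$.
Hence the equaliser of $\Lf(\alpha)$ and $\Lf(\beta)$ is $\g(\cH,B)$.
Now Lemma~\ref{lem:eq} and Proposition~\ref{prop:U} give the Lie group structure and (i)--(iii).
For the BCH property, note that the BCH series of the closed Lie subalgebra $\g(\cH,B)$ is the restriction of that of $\Lf(U)$.

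For (iv), write $\cH=\K1\oplus\ker\eps$.
A linear map is an infinitesimal character if and only if it vanishes on $W:=\K1+(\ker\eps)^2$.
So $\g(\cH,B)\cong\Hom_\K(\cH/W,B)\cong B^\Lambda$ as locally convex spaces, where $\Lambda$ is a basis of $\cH/W$.
\end{proof}

\begin{rem}\label{rem:main}
\begin{itemize}
 \item[(a)] The manifold structure is determined by the parametrisation $\exp\colon\g(\cH,B)\to G(\cH,B)$.
 It is therefore independent of the filtration, and for graded connected $\cH$ it is the structure constructed in \cite{BDS}.
 \item[(b)] The hypothesis in (iii) cannot be weakened unless the group is trivial.
 Indeed, the model space of a regular Lie group is Mackey complete \cite[Remark II.5.3(b)]{Neeb}, and that of a $C^0$-regular Lie group integrates continuous curves \cite[Theorem C(a)]{Gl12}.
 If $\Lambda\neq\emptyset$, these properties pass from $B^\Lambda$ to its factor $B$.
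\end{itemize}
\end{rem}

\section{Annihilators of Hopf ideals}

A \emph{Hopf ideal} is a two-sided ideal $\cJ\subseteq\cH$ which is stable under the antipode and satisfies $\eps(\cJ)=0$ and $\Delta(\cJ)\subseteq\cJ\otimes\cH+\cH\otimes\cJ$.
The quotient map $q\colon\cH\to\cH/\cJ$ is then a morphism of Hopf algebras.
A grading need not descend to the quotient, but a filtration does: if $\cH$ is connected filtered by $(\cH_n)_{n\in\N_0}$, then $\cH/\cJ$ is connected filtered by $(q(\cH_n))_{n\in\N_0}$.
So Theorem~\ref{thm:main} applies to $\cH/\cJ$, and we obtain Theorem~C.

\begin{thm}
Let $\cH$ and $B$ be as in Theorem~\ref{thm:main} and let $\cJ$ be a Hopf ideal.
Then $G_\cJ:=\Ann(\cJ,B)\cap G(\cH,B)$ is a closed Lie subgroup of $G(\cH,B)$ with Lie algebra $\g_\cJ:=\Ann(\cJ,B)\cap\g(\cH,B)$, and
\[
 q^*\colon G(\cH/\cJ,B)\to G_\cJ,\qquad\phi\mapsto\phi\circ q
\]
is an isomorphism of analytic Lie groups.
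In particular, $G_\cJ$ is an exponential BCH--Lie group, and it is $C^k$-regular with analytic evolution map if $B$ integrates $C^k$-curves.
\end{thm}

\begin{proof}
Since $q$ is a surjective morphism of Hopf algebras, $\phi\mapsto\phi\circ q$ is an isomorphism of locally convex algebras from $\Hom_\K(\cH/\cJ,B)$ onto the closed subalgebra $\Ann(\cJ,B)$.
It maps $G(\cH/\cJ,B)$ onto $G_\cJ$ and $\g(\cH/\cJ,B)$ onto $\g_\cJ$, and it commutes with the exponential series.
By Theorem~\ref{thm:main}(ii) for $\cH/\cJ$, the global chart $\log$ of $G(\cH,B)$ thus takes the subgroup $G_\cJ$ onto the closed subspace $\g_\cJ$.
So $G_\cJ$ is a closed Lie subgroup with Lie algebra $\g_\cJ$.
In the logarithmic charts, $q^*$ is an isomorphism of locally convex spaces and hence an analytic diffeomorphism.
The remaining assertions are Theorem~\ref{thm:main} for $\cH/\cJ$.
\end{proof}

\appendix
\section{Facts from locally convex calculus}\label{app}

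The material below is standard; see \cite{Gl02a}, \cite{Neeb} and \cite[Section 1]{Gl12}.
The conventions agree with those of \cite{BDS}.

\begin{setup}[Differentiable and analytic maps]\label{app:calc}
Let $r\in\N_0\cup\{\infty\}$.
A map between open subsets of locally convex spaces is $C^r_\K$ if its iterated directional derivatives over $\K$ of orders at most $r$ exist and are jointly continuous.
It is \emph{complex analytic} if it is $C^\infty_\CC$.
It is \emph{real analytic} if it extends to a $C^\infty_\CC$-map between open subsets of the complexifications.
\begin{itemize}
 \item[(a)] Continuous polynomials, and compositions of analytic maps, are analytic.
 \item[(b)] A map into a product is $C^r_\K$ if and only if all its components are.
 \item[(c)] A map with values in a closed subspace $F_0\subseteq F$ is $C^r_\K$ (or analytic) as a map to $F_0$ if and only if it is so as a map to $F$.
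 (In the real analytic case, the identity theorem shows that the complex extension takes values in $(F_0)_\CC$ near the real points.)
\end{itemize}
Statement (c) carries over to submanifolds, by which we mean subsets that correspond in suitable charts to closed subspaces.
A subgroup of an analytic Lie group which is a submanifold is therefore itself an analytic Lie group. We call it a \emph{Lie subgroup}.
\end{setup}

\begin{setup}[Logarithmic derivatives and exponential functions]\label{app:lie}
If two $C^1$-curves $\eta,\zeta$ in a Lie group satisfy $\eta(0)=\zeta(0)$ and $\delta\eta=\delta\zeta$, then $\eta=\zeta$, because $\eta\zeta^{-1}$ has derivative zero.
For a smooth homomorphism $\alpha$, the chain rule gives $\delta(\alpha\circ\eta)=\Lf(\alpha)\circ\delta\eta$.

An \emph{exponential function} of $G$ is a smooth map $\exp_G\colon\Lf(G)\to G$ such that each $t\mapsto\exp_G(tx)$ is a one-parameter group with derivative $x$ at $0$.
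This curve has constant logarithmic derivative $x$.
Hence $\alpha\circ\exp=\exp\circ\,\Lf(\alpha)$ whenever both groups have exponential functions.
An analytic Lie group is a \emph{BCH--Lie group} if it has an exponential function which is a local analytic diffeomorphism at $0$, and the BCH series of its Lie algebra converges to an analytic map near $(0,0)$.
\end{setup}

\begin{setup}[Integrals]\label{app:int}
A \emph{weak integral} of a continuous curve $f\colon[0,1]\to B$ is an element $b\in B$ with $\lambda(b)=\int_0^1\lambda(f(s))\,ds$ for every continuous linear functional $\lambda$.
If $B$ is sequentially complete, it exists as a limit of Riemann sums.
For $1\leq k\leq\infty$, it exists for all $C^k$-curves if and only if $B$ is Mackey complete (see \cite[2.14]{KM97} and the introduction of \cite{Gl12}).

Suppose that $B$ integrates $C^k$-curves and that $f$ is $C^k$.
Then $F(t):=\int_0^tf(s)\,ds=t\int_0^1f(ts)\,ds$ exists for all $t\in[0,1]$.
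It satisfies $F'=f$ and $p(F(t))\leq\sup_sp(f(s))$ for every continuous seminorm $p$.
Hence $f\mapsto F$ is a continuous linear operator on $C^k([0,1],B)$, where this space carries the topology of uniform convergence of each derivative of order at most $k$.
\end{setup}

\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{BDS} G.~Bogfjellmo, R.~Dahmen and A.~Schmeding, \emph{Character groups of Hopf algebras as infinite-dimensional Lie groups}, Ann. Inst. Fourier \textbf{66} (2016), 2101--2155; arXiv:1501.05221.

\bibitem{BDS17} G.~Bogfjellmo, R.~Dahmen and A.~Schmeding, \emph{Overview of (pro-)Lie group structures on Hopf algebra character groups}, arXiv:1711.05963.

\bibitem{BS17} G.~Bogfjellmo and A.~Schmeding, \emph{The geometry of characters of Hopf algebras}, arXiv:1704.01099.

\bibitem{Chen} K.-T.~Chen, \emph{Integration of paths, geometric invariants and a generalized Baker--Hausdorff formula}, Ann. of Math. \textbf{65} (1957), 163--178.

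\bibitem{CM08} A.~Connes and M.~Marcolli, \emph{Noncommutative Geometry, Quantum Fields and Motives}, Amer. Math. Soc., 2008.

\bibitem{Gl02a} H.~Gl\"ockner, \emph{Infinite-dimensional Lie groups without completeness restrictions}, Banach Center Publ. \textbf{55} (2002), 43--59.

\bibitem{Gl02b} H.~Gl\"ockner, \emph{Algebras whose groups of units are Lie groups}, Studia Math. \textbf{153} (2002), 147--177.

\bibitem{Gl12} H.~Gl\"ockner, \emph{Regularity properties of infinite-dimensional Lie groups, and semiregularity}, arXiv:1208.0715.

\bibitem{GN12} H.~Gl\"ockner and K.-H.~Neeb, \emph{When unit groups of continuous inverse algebras are regular Lie groups}, Studia Math. \textbf{211} (2012), 95--109.

\bibitem{GN26} H.~Gl\"ockner and K.-H.~Neeb, \emph{Infinite-Dimensional Lie Groups}, arXiv:2602.12362.

\bibitem{KM97} A.~Kriegl and P.~W.~Michor, \emph{The Convenient Setting of Global Analysis}, Amer. Math. Soc., 1997.

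\bibitem{Mag} J.-P.~Magnot, \emph{Contributions to infinite dimensional geometry and analysis}, arXiv:2205.02929.

\bibitem{Man} D.~Manchon, \emph{Hopf algebras, from basics to applications to renormalization}, arXiv:math/0408405.

\bibitem{Neeb} K.-H.~Neeb, \emph{Towards a Lie theory of locally convex groups}, Jpn. J. Math. \textbf{1} (2006), 291--468.

\bibitem{Reu} C.~Reutenauer, \emph{Free Lie Algebras}, Oxford University Press, 1993.

\end{thebibliography}
\end{document}
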